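\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{Claim #1.} #2\par\medskip}

\title{\bf A short proof of finiteness for vertex-critical\\ $(P_5,\text{chair})$-free and $(P_5,\text{cricket})$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-vertex-critical if it has chromatic number $k$ and becomes $(k-1)$-colourable whenever a vertex is deleted. Jooken proved that, for each $k\geq 1$, only finitely many such graphs are $(P_5,\text{chair})$-free and only finitely many are $(P_5,\text{cricket})$-free. We give short proofs of both statements from first principles. Without a chair, the common neighbourhood of a clique has at most $k$ components. Without a cricket, every vertex has degree less than $k^3$. Finiteness then follows because connected $P_5$-free graphs have diameter at most $3$. A separate refinement, using a domination theorem of Bacs\'o and Tuza, shows that the critical graphs in both classes have at most $3k^3$ vertices.
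\end{abstract}

\section{Introduction}

All graphs are finite and simple. A graph is \textit{$(F_1,F_2)$-free} if it has no induced copy of $F_1$ or of $F_2$. It is \textit{$k$-vertex-critical} if its chromatic number $\chi$ equals $k$ and all its proper induced subgraphs are $(k-1)$-colourable. We write $P_t$ for the $t$-vertex path. The \textit{chair} is $K_{1,3}$ with one edge subdivided once, and the \textit{cricket} is $K_{1,4}$ with an edge added between two leaves.

The $k$-vertex-critical graphs are the minimal obstructions to $(k-1)$-colouring. When a hereditary class has finitely many of them, searching for each one decides $(k-1)$-colourability in polynomial time and certifies every negative answer. The class of $P_5$-free graphs has infinitely many for each $k\geq5$~\cite{HMRSV15}, and Cameron, Goedgebeur, Huang and Shi~\cite{CGHS21} raised the following question.

\begin{question}
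For which five-vertex graphs $F$ and integers $k\geq5$ is the number of $k$-vertex-critical $(P_5,F)$-free graphs finite?
\end{question}

Huang and Li~\cite{HL23} proved finiteness for the chair and $k=5$. Jooken~\cite{J26} proved it for both the chair and the cricket and for all $k$. His proofs classify the ways in which a vertex can attach to an induced $P_4$. They then exclude an induced $P_4+\ell P_1$ (a $P_4$ together with $\ell$ isolated vertices) for large $\ell$, using homogeneous sets, induction on $k$, and either Sperner's theorem or the multicolour Ramsey theorem. The conclusion comes from a finiteness theorem of Beaton and Cameron~\cite{BC26a}, which in turn relies on one of Abuadas et al.~\cite{ACHS24}.

More general theorems have appeared since. Rz\k{a}\.zewski~\cite{R26} proved finiteness for all $(P_4+\ell P_1)$-free graphs, which can replace the last step above. Beaton and Cameron~\cite{BC26b} proved it for $(P_5,F)$-free graphs whenever $F$ is bipartite and $2P_2$-free, or is a complete bipartite graph plus an edge. This covers the chair and the cricket, but rests on the theorem of Chudnovsky, Kim, Oum and Seymour~\cite{CKOS16} on unavoidable induced subgraphs of large prime graphs.

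We prove Jooken's two finiteness theorems directly, for the chair in Section~\ref{sec:chair} and for the cricket in Section~\ref{sec:cricket}. These two sections use no outside result. In particular, they need no Ramsey-type or Sperner-type theorem, no homogeneous sets and no finiteness theorem for another class. Section~\ref{sec:bound}, which is not needed for finiteness, refines the arguments to a cubic bound on the order. We are not aware of an earlier polynomial bound for either class. We do not revisit the computer enumerations in~\cite{J26}.

Several ingredients are known. Lemma~\ref{lem:recolour} is from~\cite{CGHS21} and is also a basic tool in~\cite{BC26a,J26}; we include its proof. Counting vertices by distance layers is standard, see for example~\cite{XJGH}. Forcing a clique by means of a forbidden $P_5$ is done repeatedly in~\cite{J26}, and the cricket in Claim~1 of Section~\ref{sec:cricket} is found as in Claim~9 of Jooken's cricket proof. The savings come from where these observations are applied: to common neighbourhoods of cliques for the chair, and to two inclusion-minimal sets for the cricket.

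\section{Vertex-critical $(P_5,\text{chair})$-free graphs}
\label{sec:chair}

For $X\subseteq V(G)$, let $G[X]$ be the subgraph induced by $X$, and let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. We identify components with their vertex sets. A vertex is \textit{complete} to $X$ if it is adjacent to all vertices of $X$. For a clique $K$, let $C(K)$ be the set of vertices complete to $K$. We allow the empty clique, for which $C(\emptyset)=V(G)$. A $k$-vertex-critical graph is connected and its cliques have at most $k$ vertices. For $k\leq2$ the only such graph is $K_k$, so we assume $k\geq3$ in all proofs.

We begin with two standard facts.

\begin{lemma}[\cite{CGHS21}]
\label{lem:recolour}
Let $G$ be $k$-vertex-critical, and let $X,X'$ be disjoint nonempty vertex sets with no edges between them. If $\chi(G[X])\leq\chi(G[X'])$, then some vertex of $N(X)$ has a nonneighbour in $X'$.
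\end{lemma}
\begin{proof}
Suppose not, and take a $(k-1)$-colouring of $G-X$. At least $\chi(G[X])$ colours appear on $X'$, and none of them appears on $N(X)$. Colouring $X$ with these colours gives a $(k-1)$-colouring of $G$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:degree}
A connected $P_5$-free graph with maximum degree at most $d$ has at most $(1+d)^3$ vertices.
\end{lemma}
\begin{proof}
Shortest paths are induced, so all vertices lie within distance $3$ of any given vertex. Hence there are at most $1+d+d^2+d^3$ of them.
\end{proof}

The chair enters through the following observation about chair-free graphs.
\begin{itemize}
\item[$(\dagger)$] Let $v,y$ be distinct nonadjacent vertices and let $S\subseteq N(v)$ be independent. If $y$ has a neighbour in $S$, then $y$ has at most one nonneighbour in $S$.
\end{itemize}
Indeed, one neighbour and two nonneighbours of $y$ in $S$ would induce a chair together with $v$ and $y$.

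\begin{theorem}[\cite{J26}]
\label{th:chair}
For each $k\geq1$, the number of $k$-vertex-critical $(P_5,\text{chair})$-free graphs is finite.
\end{theorem}
\begin{proof}
Let $G$ be such a graph. We bound $|V(G)|$ in terms of $k$.

\claim{1}{For every clique $K$, the graph $G[C(K)]$ has at most $k$ components.}

Let $X_1,\dots,X_r$ be the components, where $X_1$ has the smallest chromatic number. We may assume $r\geq3$. For each $j\geq2$, Lemma~\ref{lem:recolour} gives a vertex $y_j\in N(X_1)$ with a nonneighbour $x_j\in X_j$. We have $y_j\notin C(K)$ because $X_1$ is a component, and $y_j\notin K$ because $y_j$ is nonadjacent to $x_j$. So $y_j$ has a nonneighbour $v\in K$, and $C(K)\subseteq N(v)$.

Since $y_j$ has a neighbour in $X_1$ and a nonneighbour in $X_j$, it is complete to every $X_i$ with $i\notin\{1,j\}$, by $(\dagger)$. Such an $i$ exists, and the same argument with $X_1$ and $X_i$ exchanged shows that $y_j$ is complete to $X_1$. Thus $y_j$ is complete to every component except $X_j$. In particular, $y_2,\dots,y_r$ are distinct.

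Pick $x_1\in X_1$. If two of these vertices $y_i,y_j$ were nonadjacent, then $x_j-y_i-x_1-y_j-x_i$ would be an induced $P_5$. So $\{x_1,y_2,\dots,y_r\}$ is a clique, and $r\leq k$ as claimed.

\medskip
Define $n_k:=0$ and $n_t:=k(1+n_{t+1})^3$ for $0\leq t<k$.

\claim{2}{Every clique $K$ of size $t$ satisfies $|C(K)|\leq n_t$.}

We use downward induction on $t$. If $t=k$, then $C(K)$ is empty. Let $t<k$. For $v\in C(K)$, the set of neighbours of $v$ in $C(K)$ is $C(K\cup\{v\})$. Hence $G[C(K)]$ has maximum degree at most $n_{t+1}$, and Claim~1 and Lemma~\ref{lem:degree} give $|C(K)|\leq n_t$.

\medskip
Taking $K=\emptyset$ yields $|V(G)|\leq n_0$.
\end{proof}

\section{Vertex-critical $(P_5,\text{cricket})$-free graphs}
\label{sec:cricket}

For the cricket we can bound the degrees without any induction.

\begin{theorem}[\cite{J26}]
\label{th:cricket}
For each $k\geq1$, the number of $k$-vertex-critical $(P_5,\text{cricket})$-free graphs is finite.
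\end{theorem}
\begin{proof}
Let $G$ be such a graph, let $v\in V(G)$ and let $S\subseteq N(v)$ be independent. We show that $|S|\leq k(k-1)$, so we may assume $|S|>k$. Call a vertex \textit{light} if it has at least one and at most $k-1$ neighbours in $S$.

\claim{1}{Every $x\in S$ has a light neighbour.}

By Lemma~\ref{lem:recolour} applied to single vertices, every vertex of $S\setminus\{x\}$ has a nonneighbour in $N(x)$. Choose an inclusion-minimal set $Y\subseteq N(x)$ in which every vertex of $S\setminus\{x\}$ has a nonneighbour. Then $Y$ is nonempty, and by minimality each $y\in Y$ is the only nonneighbour in $Y$ of some $s_y\in S\setminus\{x\}$. If two vertices $y,y'\in Y$ were nonadjacent, then $s_{y'}-y-x-y'-s_y$ would be an induced $P_5$. So $Y\cup\{x\}$ is a clique and $|Y|\leq k-1$.

Fix $y\in Y$. Every neighbour of $y$ in $S\setminus\{x\}$ is nonadjacent to some $y'\in Y\setminus\{y\}$. No $y'$ is nonadjacent to two such neighbours $s,s'$, since $\{y,x,y',s,s'\}$ would induce a cricket. Hence $y$ has at most $1+(|Y|-1)\leq k-1$ neighbours in $S$, as claimed.

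\claim{2}{We have $|S|\leq k(k-1)$.}

By Claim~1, we can choose an inclusion-minimal set $Z$ of light vertices in which every vertex of $S$ has a neighbour. Note that $Z$ is disjoint from $S\cup\{v\}$. By minimality, each $z\in Z$ is the only neighbour in $Z$ of some $t_z\in S$. As $|S|>k$, the vertex $z$ also has two nonneighbours $s,s'\in S$. So $z$ is nonadjacent to $v$, since otherwise $\{v,z,t_z,s,s'\}$ would induce a cricket. If two vertices $z,z'\in Z$ were nonadjacent, then $z-t_z-v-t_{z'}-z'$ would be an induced $P_5$. So $Z$ is a clique, and $|S|\leq|Z|(k-1)\leq k(k-1)$ as claimed.

\medskip
The set $N(v)$ is a union of $k-1$ independent sets, so $|N(v)|\leq k(k-1)^2<k^3$. This holds for every $v$, and Lemma~\ref{lem:degree} yields $|V(G)|\leq k^9$.
\end{proof}

\section{A cubic bound}
\label{sec:bound}

The proofs of finiteness are now complete. To sharpen the bounds, we replace Lemma~\ref{lem:degree} by the following result. A set $D$ of vertices is \textit{dominating} if every vertex outside $D$ has a neighbour in $D$.

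\begin{theorem}[\cite{BT90}]
\label{th:BT}
Every connected $P_5$-free graph has a dominating set that is a clique or induces a $P_3$.
\end{theorem}

\begin{theorem}
Every $k$-vertex-critical graph $G$ that is $(P_5,\text{chair})$-free or $(P_5,\text{cricket})$-free has at most $3k^3$ vertices.
\end{theorem}
\begin{proof}
As $k\geq3$, Theorem~\ref{th:BT} gives every connected induced subgraph of $G$ a dominating set of size at most $k$.

Suppose first that $G$ is cricket-free, and return to Claim~2 in the proof of Theorem~\ref{th:cricket}. Since $|S|>k$, the clique $Z$ has two distinct vertices $z_1,z_2$. Any other $z\in Z$ has at most one neighbour in $S\setminus(N(z_1)\cup N(z_2))$, as two would induce a cricket with $z,z_1,z_2$. So $|S|\leq2(k-1)+(k-2)<3k$. All degrees are therefore at most $3k(k-1)$, and $|V(G)|\leq k(1+3k(k-1))\leq3k^3$.

From now on, suppose that $G$ is chair-free.

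\claim{1}{For every clique $K$, at most one component of $G[C(K)]$ is not a clique.}

Suppose that distinct components $X,X'$ contain nonadjacent pairs $a,b\in X$ and $a',b'\in X'$, where $\chi(G[X])\leq\chi(G[X'])$. As in the proof of Theorem~\ref{th:chair}, some vertex $y\notin K\cup C(K)$ has a neighbour $x\in X$, a nonneighbour $x'\in X'$ and a nonneighbour in $K$. We apply $(\dagger)$ three times. The set $\{x,a',b'\}$ shows that $y$ is adjacent to $a'$ or $b'$, say to $a'$. Then $\{a,b,a'\}$ shows that $y$ is adjacent to $a$ or $b$, and $\{a,b,x'\}$ shows that $y$ is adjacent to both. Since $X'$ is connected, it contains an edge $uw$ with $y$ adjacent to $u$ but not to $w$. Now $\{y,a,b,u,w\}$ induces a chair, a contradiction.

\claim{2}{If $G[X]$ is connected and $S\subseteq X$ is independent, then some $v\in X$ has at least $|S|-2k$ neighbours in $S$.}

Choose $v\in X$ so that $T:=N(v)\cap S$ is as large as possible. If $|T|\leq2$, then a dominating set of $G[X]$ of size at most $k$ shows that $|S|\leq2k$. So assume $|T|\geq3$; in particular, $v\notin S$. For $s\in S\setminus T$, let $u_s$ be the neighbour of $s$ on a shortest path from $v$ to $s$ in $G[X]$.

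We check that $u_s$ has at most one nonneighbour in $T$. If the path is $v-u_s-s$, then two nonneighbours would induce a chair with it. Otherwise the path is $v-w-u_s-s$, and by $(\dagger)$ it suffices to show that $u_s$ has a neighbour in $T$. If it has none, then $w\notin T$, and $w$ is complete to $T$ since the path does not extend to an induced $P_5$. But then $w,u_s,s$ and two vertices of $T$ induce a chair.

By the choice of $v$, it follows that $s$ is the only neighbour of $u_s$ in $S\setminus T$. For distinct $s,s'\in S\setminus T$, the vertices $u_s,u_{s'}$ have a common neighbour $t\in T$. They are adjacent, as otherwise $s-u_s-t-u_{s'}-s'$ is an induced $P_5$. So $|S\setminus T|\leq k$, and the claim follows.

\medskip
Let $K$ be a clique with $C(K)\neq\emptyset$, and let $S\subseteq C(K)$ be independent. The graph $G[C(K)]$ has at most $k$ components, so by Claim~1 one of them contains all but at most $k-1$ vertices of $S$. By Claim~2, there is $v\in C(K)$ with $|S\cap C(K\cup\{v\})|\geq|S|-3k$. By downward induction on $|K|$, independent subsets of $C(K)$ therefore have at most $3k(k-|K|)$ vertices. Taking $K=\emptyset$, each class of a $k$-colouring of $G$ has at most $3k^2$ vertices.
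\end{proof}

\end{document}
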